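\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\GaG}{\Gamma\backslash G}
\newcommand{\YG}{\mathcal Y_{\Gamma}}
\newcommand{\scrC}{\mathcal C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Equidistribution of horospheres from mixing]{On mixing and the rate of equidistribution of expanding horospheres in quotients of $\mathrm{SL}(2,\mathbb C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Edwards' theorem on the rate at which expanding translates of a piece of a horosphere equidistribute in a finite-volume quotient of $\mathrm{SL}(2,\mathbb C)$. The theorem is deduced, with a slightly smaller error term, from the rate of mixing and the divergence theorem.
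\end{abstract}

\maketitle

\section{Introduction}

In the quotient of a simple Lie group by a lattice, expanding translates of horospherical orbits equidistribute as a consequence of mixing. This is Margulis' thickening argument. Its usual effective form, cf.\ Kleinbock and Margulis \cite[Proposition 2.4.8]{KM}, recovers only a fraction of the exponent of mixing.

Precise exponents were first reached by spectral methods. For $\SL(2,\RR)$ we mention Burger \cite{Burger}, Flaminio and Forni \cite{FF}, and Str\"ombergsson \cite{Strom}, and for closed horospheres in hyperbolic manifolds, S\"odergren \cite{Sod}. Edwards \cite{E1} carried Burger's method over to $\SL(2,\CC)$, obtaining an estimate that allows a sharp cut-off and is uniform as the base point moves into a cusp. The purpose of this note is to derive that estimate directly from mixing.

Throughout, $G=\SL(2,\CC)$, $K=\mathrm{SU}(2)$, $\Gamma<G$ is a lattice, $\mu$ is the invariant probability measure on $\GaG$, and $m$ is Lebesgue measure on $\CC$. Put
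\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
n_z=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad N=\{n_z: z\in\CC\}.
\]
If the Laplacian $-\Delta$ on $L^2(\GaG/K)$ has eigenvalues in $(0,1)$, write the least of these as $s_1(2-s_1)$ with $1<s_1<2$; if it has none, put $s_1=1$. The $L^2$-Sobolev norms $\|\cdot\|_{W^k}$ and the invariant height function $\YG$ are those of \cite{E1}, and are recalled in Sections \ref{notation} and \ref{cusps}. We have $\YG\gg_\Gamma1$.

\begin{thm}[{\cite[Theorem 1]{E1}}]\label{main}
Suppose that $B'\subset\CC$ is compact and connected, that $m(B')>0$, and that $\partial B'$ is the image of the circle under a piecewise smooth bi-Lipschitz map. For $T\geq0$, $p\in\GaG$, and $f$ of finite $W^7$-norm,
\begin{multline*}
\left|\frac1{m(B')}\int_{B'}f(pn_za_{-T})\,dm(z)-\int_{\GaG}f\,d\mu\right|\\
\leq C(\Gamma,B')\|f\|_{W^7}\Big\{(e^{-T}Y)^{2-s_1}+e^{-T}T^4+e^{-T}(1+T^3)Y\Big\},
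\end{multline*}
where $Y=\YG(p)$ and $C(\Gamma,B')$ depends only on $\Gamma$ and $B'$.
\end{thm}

In fact, we obtain the theorem with the expression in braces replaced by
\begin{equation}\label{better}
\begin{cases}
(e^{-T}Y)^{2-s_1}+e^{-T}(1+T)Y&\text{if } s_1>1,\\
e^{-T}(1+T)^2(Y+T)&\text{if } s_1=1.
\end{cases}
\end{equation}
An explicit bound for $C(\Gamma,B')$ is given in Section \ref{dependence}.

The proof rests on two identities of calculus. The first writes a \emph{smoothly} weighted horospherical average exactly as a finite sum of matrix coefficients. The second writes the integral over $B'$ as the flux of a divergence-free vector field in the upper half-space, whose components are smoothly weighted averages. This flux can be computed through any surface spanning $\partial B'$. We take a vertical wall over $\partial B'$ together with a roof that follows the boundary of the cusp in which $p$ lies. On the roof $\YG$ is bounded, and the time left for mixing is about $T-\log Y$. This is the origin of the term $(e^{-T}Y)^{2-s_1}$.

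In \cite{E1}, identities in the enveloping algebra lead to differential equations of orders three and four. These are solved in each irreducible representation, and the solutions are reassembled with intertwining operators. The factor $Y^{2-s_1}$ comes from a further study, $K$-type by $K$-type, of the growth of complementary series vectors in the cusps. None of these steps is needed here. We keep two geometric facts, \cite[Lemma 5 e) and Proposition 6]{E1}, and prove both in Section \ref{height}. Our proof of the second is a shortened form of Edwards' horoball packing argument.

For smooth weights and general semisimple groups, Edwards showed in \cite{E2} that the exponent of equidistribution equals that of mixing, and the recent paper \cite{E3} contains a short proof. The key observation of \cite{E3} is that differentiating a smooth horospherical average produces averages of the same kind, and this also underlies our first identity. For $\SL(2,\CC)$, the argument of \cite{E3} uses at least eight derivatives of $f$ and six of the weight (cf.\ \cite[Remark 4.3]{E3}), so it does not give Theorem \ref{main}. We use instead the classical device of writing a Dirac mass as a sum of derivatives, which needs seven derivatives of $f$. Our second identity is a continuous substitute for a Whitney decomposition of $B'$. For such decompositions, cf.\ Harrison and Norton \cite{HN}, and, for horocycle arcs, Giulietti and Liverani \cite{GL} and Adam and Baladi \cite{AB}. We have not seen the vector field, or the choice of roof, used for this problem before.

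\section{Preliminaries}

\subsection{Notation}\label{notation}
Implied constants may always depend on $\Gamma$. The Haar measure $dx$ on $G$ is the one that induces $\mu$. The real Lie algebra of $G$ acts on functions by left-invariant vector fields, and $\|f\|_{W^k}^2=\sum_U\|Uf\|_{L^2(\GaG)}^2$, where $U$ runs over the monomials of degree at most $k$ in a fixed basis. Functions of finite $W^4$-norm are identified with their continuous representatives. We call $f$ a \emph{smooth vector} if all these norms are finite; smooth vectors are dense for each of the norms. The classical $L^2$-Sobolev spaces on a manifold are denoted by $H^k$. Finally, set
\[
\kappa=2-s_1\in(0,1],\qquad
\Phi(t)=\begin{cases}e^{-\kappa t}&\text{if }\kappa<1,\\ (1+t)e^{-t}&\text{if }\kappa=1.\end{cases}
\]

\subsection{Representation Theory}
We use the following description of the non-trivial irreducible unitary representations $\pi$ of $G$ \cite[\S II.4 and Theorem 16.2]{Knapp}. The smooth vectors of $\pi$ are the smooth functions on $\CC^2\setminus\{0\}$ with $u(\lambda x)=\chi(\lambda)|\lambda|^{-2s}u(x)$ for $\lambda\in\CC^\times$, and $\pi(g)u(x)=u(xg)$. In the \emph{principal series}, $s=1$, $\chi$ is a unitary character, and the inner product is that of $L^2(S^3)$. In the \emph{complementary series}, $1<s<2$, $\chi=1$, and
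\begin{equation}\label{compl}
\langle u,v\rangle=\int_{S^3}\int_{S^3}u(x)\overline{v(x')}\,|\det(x,x')|^{2s-4}\,dx\,dx'.
\end{equation}
In the latter case, the $K$-fixed vector has Laplace eigenvalue $s(2-s)$. The spectrum of $-\Delta$ on $\GaG/K$ in $[0,1)$ consists of finitely many eigenvalues \cite[Chapter 6]{EGM}. Hence the functions of mean zero in $L^2(\GaG)$ form a direct integral of the above representations in which $s$ takes finitely many values, all at most $s_1$.

These facts serve only to give the rate of mixing. This is well known (cf.\ \cite{CHH,Shalom}), but is often stated with a small loss, so we recall the standard argument.

\begin{lem}\label{mixing}
If $f_1,f_2$ are smooth vectors and $\int f_1\,d\mu=0$, then for $t\geq0$,
\[
\left|\int_{\GaG}f_1(pa_{-t})f_2(p)\,d\mu(p)\right|\ll\Phi(t)\|f_1\|_{W^2}\|f_2\|_{W^2}.
\]
\end{lem}

\begin{proof}
Let $\|\cdot\|_\infty$ be the supremum norm on $S^3$. The kernel in \eqref{compl} is integrable, and $|x_1|^2$ is uniformly distributed in $[0,1]$ for $x\in S^3$. So in both series,
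\[
\frac{|\langle\pi(a_{-t})u,v\rangle|}{\|u\|_\infty\|v\|_\infty}
\ll\int_{S^3}|xa_{-t}|^{-2s}dx
\ll\int_0^1\frac{d\xi}{(e^{-t}\xi+e^t(1-\xi))^{s}}
=\frac{\sinh((s-1)t)}{(s-1)\sinh t}.
\]
The last expression, read as $t/\sinh t$ when $s=1$, is $\ll\Phi(t)$.

Let $\Omega\geq0$ be the Casimir operator of $K$. We claim that $\|u\|_\infty\ll\|(1+\Omega)u\|$. In the principal series, this is the embedding $H^2(S^3)\subset L^\infty$. In the complementary series, $u$ is a function on $S^2=S^3/\mathrm U(1)$. By the Funk--Hecke formula, the kernel in \eqref{compl} acts on spherical harmonics of degree $l$ by a constant times $\prod_{k<l}\frac{k+2-s}{k+s}\asymp(1+l)^{2-2s}$. The norm of $\pi$ is thus equivalent to that of $H^{1-s}(S^2)$, and the claim is the embedding $H^{3-s}(S^2)\subset L^\infty$.

We conclude that $|\langle\pi(a_{-t})u,v\rangle|\ll\Phi(t)\|(1+\Omega)u\|\|(1+\Omega)v\|$, uniformly over the representations that occur. Now integrate over the direct integral and apply the Cauchy--Schwarz inequality.
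\end{proof}

\section{Integral Formulas}

The lattice plays no part in this section. Let $Q<G$ be the group of lower triangular matrices. Choose a real basis $X_1,\dots,X_4$ of its Lie algebra, with $X_1,X_2$ diagonal and $X_3,X_4$ strictly lower triangular. Let $\mathcal U$ be the set of monomials of degree at most five in this basis. For $U\in\mathcal U$ we have $\operatorname{Ad}(a_t)U=e^{-k(U)t}U$, where $k(U)\geq0$ is the number of factors $X_3,X_4$ in $U$.

\begin{lem}\label{thicken}
For each $\phi\in C_c^\infty(\CC)$ there are compactly supported functions $\psi_U\in H^2(G)$, $U\in\mathcal U$, such that for all $F\in C^\infty(G)$ and $t\in\RR$,
\[
\int_\CC\phi(z)F(n_za_{-t})\,dm(z)=\sum_{U\in\mathcal U}e^{-k(U)t}\int_G\psi_U(x)\,(UF)(xa_{-t})\,dx.
\]
\end{lem}

\begin{proof}
Let $E$ be the function on $\RR^4$ with Fourier transform $(1+|\xi|^2)^{-3}$. Then $E\in H^3(\RR^4)$, and for $v\in C_c^\infty(\RR^4)$,
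\[
v(0)=\int E\,(1-\nabla^2)^3v=\int E\,(1-\nabla^2)^2v+\int\nabla E\cdot\nabla(1-\nabla^2)^2v.
\]
On the right, at most five derivatives fall on $v$, and their coefficients lie in $H^2$. Apply this, in a chart of $Q$ centred at the identity, to the product of $u\in C^\infty(Q)$ and a fixed cut-off function. On expressing the coordinate derivatives in terms of the $X_i$, we obtain compactly supported $\theta_U\in H^2(Q)$, independent of $u$, such that
\[
u(1)=\sum_{U\in\mathcal U}\int_Q\theta_U(b)\,(Uu)(b)\,db,
\]
where $db$ is a left Haar measure. Take $u(b)=F(n_zba_{-t})$, for which $(Uu)(b)=e^{-k(U)t}(UF)(n_zba_{-t})$, and integrate against $\phi(z)$. The map $(z,b)\mapsto n_zb$ is a diffeomorphism of $\CC\times Q$ onto an open subset of $G$. It therefore carries $\phi(z)\theta_U(b)\,dm(z)\,db$ to $\psi_U(x)\,dx$, with $\psi_U$ as required.
\end{proof}

For the second formula we identify $\CC\times\RR$ with $\RR^3$, and fix $\phi_0\in C_c^\infty(\CC)$ with $\phi_0\geq0$ and $\int\phi_0\,dm=1$. From now on $B'$ is as in Theorem \ref{main}. It is thus the closed region bounded by the Jordan curve $\partial B'$, whose outer unit normal we denote by $\nu$.

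\begin{lem}\label{flux}
Let $u,h:\CC\to\RR$ be smooth, and define a vector field on $\RR^3$ by
\begin{equation}\label{Vdef}
V(z,r)=\int_\CC\phi_0(\zeta)\,u(z+r\zeta)\,(-\zeta,1)\,dm(\zeta).
\end{equation}
Then
\begin{equation}\label{fluxeq}
\int_{B'}u\,dm=\int_{B'}V(z,h(z))\cdot(-\nabla h(z),1)\,dm(z)
+\int_{\partial B'}\int_0^{h(z)}V(z,r)\cdot(\nu,0)\,dr\,|dz|.
\end{equation}
\end{lem}

\begin{proof}
The function $(z,r)\mapsto u(z+r\zeta)$ is constant in the direction $(-\zeta,1)$, so $\operatorname{div}V=0$. Also $V_3(z,0)=u(z)$. Consequently, the planar field $z\mapsto\int_0^{h(z)}(V_1,V_2)(z,r)\,dr$ has divergence $u(z)-V(z,h(z))\cdot(-\nabla h(z),1)$. Apply the divergence theorem on $B'$.
\end{proof}

We call the two terms on the right of \eqref{fluxeq} the \emph{roof} and the \emph{wall}.

\section{The Invariant Height Function}\label{height}

\subsection{Cusps and Horoballs}\label{cusps}
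We identify $G/K$ with $\HH^3=\CC\times\RR_{>0}$, so that $n_za_t\cdot j=(z,e^t)$ for $j=(0,1)$, and we write $\hgt(z,r)=r$. If $\Gamma$ is cocompact, then $\YG=1$ by definition. Otherwise, choose for each cusp $\eta\in\CC\cup\{\infty\}$ of $\Gamma$ an element $\sigma_\eta\in G$ such that $\sigma_\eta\eta=\infty$ and $N\cap\sigma_\eta\Gamma\sigma_\eta^{-1}$ has covolume one in $N\cong\CC$. Set
\[
\hgt_\eta(P)=\hgt(\sigma_\eta P),\qquad\YG(P)=\max_\eta\hgt_\eta(P),\qquad\YG(\Gamma g)=\YG(g\cdot j).
\]
The logarithms of $\hgt_\eta$ and $\YG$ are $1$-Lipschitz for the hyperbolic distance, and $\hgt_{\gamma\eta}(\gamma P)=\hgt_\eta(P)$ for $\gamma\in\Gamma$.

We take the following from reduction theory \cite[Chapter 2]{EGM}. There are finitely many $\Gamma$-orbits of cusps. After conjugation by $\sigma_\eta$, the stabilizer of $\eta$ in $\Gamma$ preserves $r$ and acts on $z$ as a crystallographic group. The sublevel sets of $\YG$ in $\GaG$ are compact, and so $\YG\gg1$. Lastly, there is a constant $C_0$ for which the horoballs $\{\hgt_\eta>C_0\}$ are pairwise disjoint.

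It follows that $\YG=\hgt_\eta$ wherever $\hgt_\eta\geq C_0$. Any other point $P$ is at distance $\log(C_0/\hgt_\eta(P))$ from the horosphere $\{\hgt_\eta=C_0\}$. Thus, for every cusp $\eta$,
\begin{equation}\label{onecusp}
\YG\leq\max\{\hgt_\eta,\,C_0^2/\hgt_\eta\}.
\end{equation}

\begin{lem}\label{fibres}
Let $\scrC\subset G$ be compact and $q\in\GaG$. The fibres of the map $\scrC\to\GaG$, $x\mapsto qx$, have $O_{\scrC}(\YG(q)^2)$ elements.
\end{lem}

\begin{proof}
Let $q=\Gamma g$ and $P=g\cdot j$. It suffices to count the $\gamma\in\Gamma$ with $\dist(\gamma P,P)\leq D$, where $D$ depends only on $\scrC$. If $\YG(P)$ is bounded, so is this number, by compactness. We may therefore assume that $\YG(P)=\hgt_\eta(P)>C_0e^D$. Then $\gamma P$ lies in the horoballs of both $\eta$ and $\gamma\eta$, so $\gamma$ fixes $\eta$. The corresponding element of the crystallographic group moves the $z$-coordinate of $\sigma_\eta P$ a Euclidean distance $O_D(\YG(P))$, which leaves $O_D(\YG(P)^2)$ possibilities.
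\end{proof}

\subsection{The Height along the Boundary}
From here until Section \ref{dependence}, implied constants may also depend on $B'$. Given $p=\Gamma g$, write
\[
Y=\YG(p),\qquad y(z,r)=\YG(pn_za_{\log r}).
\]
If $\Gamma$ has cusps, then $y=\max_\eta y_\eta$ and $Y=\max_\eta(|c|^2+|d|^2)^{-1}$, where $(c,d)=(c_\eta,d_\eta)$ is the bottom row of $\sigma_\eta g$ and
\[
y_\eta(z,r)=\hgt_\eta(g\cdot(z,r))=\frac{r}{|cz+d|^2+|c|^2r^2}.
\]
For each $\eta$ there is a point $\xi\in\CC$ such that
\begin{equation}\label{poisson}
y_\eta(z,r)\ll\frac1{|c|^2+|d|^2}\cdot\frac r{|z-\xi|^2+r^2}\qquad(z\in B',\ 0<r\leq1).
\end{equation}
Indeed, if $|d|\geq2|c|(1+\max_{B'}|z|)$, then $|cz+d|^2\gg|c|^2+|d|^2$ on $B'$, and we take $\xi=0$. If not, then $|c|^2\gg|c|^2+|d|^2$, and we take $\xi=-d/c$.

\begin{prop}\label{boundary}
For $0<r\leq1$, we have $\displaystyle\int_{\partial B'}y(z,r)\,|dz|\ll Y+\log(1/r)$.
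\end{prop}

\begin{proof}
We may assume that $\Gamma$ has cusps. By the bi-Lipschitz hypothesis, the part of $\partial B'$ in any disc of radius $\tau$ has length $O(\tau)$. Summing \eqref{poisson} over dyadic annuli around $\xi$ therefore gives
\begin{equation}\label{single}
\int_{\partial B'}y_\eta(z,r)\,|dz|\ll(|c|^2+|d|^2)^{-1}\leq\min\{Y,|c|^{-2}\}.
\end{equation}
Put $\vartheta=8C_0$, and let $S$ be the set of cusps $\eta$ such that $y_\eta(z_\eta,r)>\vartheta$ for some $z_\eta\in\partial B'$. Then $y(z,r)\leq\vartheta+\sum_{\eta\in S}y_\eta(z,r)$ on $\partial B'$.

For $\eta\in S$ we have $|cz_\eta+d|^2+|c|^2r^2<r/\vartheta$. Hence $r_\eta:=1/\max\{1,\vartheta|c|^2\}$ lies in $[r,1]$, and on the set
\[
\mathcal R_\eta=\{(z,\tau):\ z\in\partial B',\ |z-z_\eta|\leq r_\eta,\ r_\eta\leq\tau\leq2r_\eta\}
\]
we have $|cz+d|^2<4r_\eta/\vartheta$ and $|c|^2\tau^2\leq4r_\eta/\vartheta$. So $y_\eta>C_0$ on $\mathcal R_\eta$, and the sets $\mathcal R_\eta$ are pairwise disjoint. Each has measure $\gg r_\eta$ with respect to $|dz|\,d\tau/\tau$. They all lie in $\partial B'\times[r,2]$, and those with $r_\eta=1$ lie in $\partial B'\times[1,2]$. Thus
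\begin{equation}\label{packing}
\sum_{\eta\in S}r_\eta\ll\log(2/r),\qquad\#\{\eta\in S:r_\eta=1\}\ll1.
\end{equation}
By \eqref{single}, a cusp with $r_\eta=1$ contributes $O(Y)$ to the integral, and any other cusp in $S$ contributes $O(r_\eta)$. Since $Y\gg1$, the proposition follows.
\end{proof}

\section{Sobolev Estimates and Smooth Averages}

We now combine Lemmas \ref{mixing}, \ref{thicken} and \ref{fibres}.

\begin{prop}\label{smooth}
Let $f$ be a smooth vector and $q\in\GaG$. Then
\begin{equation}\label{pointwise}
|f(q)|\ll\YG(q)\|f\|_{W^4}.
\end{equation}
If moreover $\int f\,d\mu=0$, then for $\phi\in C_c^\infty(\CC)$ and $t\geq0$,
\begin{equation}\label{smootheq}
\left|\int_\CC\phi(z)f(qn_za_{-t})\,dm(z)\right|\ll_\phi\Phi(t)\,\YG(q)\|f\|_{W^7}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{fibres}, $\int_{\scrC}|F(qx)|^2dx\ll_{\scrC}\YG(q)^2\|F\|_{L^2(\GaG)}^2$ for compact $\scrC\subset G$. Applying this to the derivatives of $f$, we get \eqref{pointwise} from the Sobolev inequality on a neighbourhood of the identity in the six-dimensional group $G$.

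For smooth $\psi$ supported in $\scrC$, define $\Psi$ on $\GaG$ by $\Psi(q')=\sum_{x:\,qx=q'}\psi(x)$. The map $\psi\mapsto\Psi$ commutes with left-invariant derivatives, so Lemma \ref{fibres} and the Cauchy--Schwarz inequality give $\|\Psi\|_{W^2}\ll_{\scrC}\YG(q)\|\psi\|_{H^2}$. For $U\in\mathcal U$, the function $Uf$ has mean zero and $\|Uf\|_{W^2}\ll\|f\|_{W^7}$. Hence, by Lemma \ref{mixing},
\begin{align*}
\left|\int_G\psi(x)\,(Uf)(qxa_{-t})\,dx\right|&=\left|\int_{\GaG}(Uf)(q'a_{-t})\Psi(q')\,d\mu(q')\right|\\
&\ll_{\scrC}\Phi(t)\,\YG(q)\|f\|_{W^7}\|\psi\|_{H^2}.
\end{align*}
By approximation, this bound holds for all compactly supported $\psi\in H^2(G)$. Now \eqref{smootheq} follows from Lemma \ref{thicken} with $F(x)=f(qx)$, as $e^{-k(U)t}\leq1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Estimating the Flux}\label{mainproof}
By \eqref{pointwise} and density, we may assume that $f$ is a smooth vector. We may also assume that it is real, has mean zero, and satisfies $\|f\|_{W^7}\leq1$. Put $\delta=e^{-T}$. Let $\ell=1$ if $\kappa<1$ and $\ell=1+T$ if $\kappa=1$, so that $\Phi(t)\leq\ell e^{-\kappa t}$ for $0\leq t\leq T$.

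Let $V$ be the field \eqref{Vdef} for $u(z)=f(pn_za_{-T})$. We claim that
\begin{equation}\label{Vbound}
|V(z,r)|\ll\ell\,(\delta/r_*)^\kappa\,y(z,r_*)\qquad\text{for }0\leq r\leq1,\text{ where } r_*=\max\{r,\delta\}.
\end{equation}
For $r\geq\delta$, write $u(z+r\zeta)=f(qn_\zeta a_{-t})$ with $q=pn_za_{\log r}$ and $t=\log(r/\delta)$, and apply \eqref{smootheq} to each component of $V$. For $r<\delta$, write $u(z+r\zeta)=f(pn_za_{-T}n_{r\zeta/\delta})$ and apply \eqref{pointwise}, noting that $r\zeta/\delta$ is bounded. This proves \eqref{Vbound}.

We shall use \eqref{fluxeq} with a function $h$ that satisfies
\begin{equation}\label{hcond}
0\leq h\leq r_0:=\min\{1,Y^{-1}\},\qquad|\nabla h|\ll1\qquad\text{on }B'.
\end{equation}

\smallskip
\emph{The wall.} By \eqref{Vbound}, \eqref{hcond} and Proposition \ref{boundary}, the wall contributes
\[
\ll\ell\int_0^{r_0}(\delta/r_*)^\kappa\big(Y+\log(1/r_*)\big)\,dr.
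\]
If $\kappa<1$, we replace $r_*$ by $r$, which increases the integrand, and obtain
\[
\ll\delta^\kappa r_0^{1-\kappa}\big(Y+1+\log(1/r_0)\big)\ll(\delta Y)^\kappa.
\]
If $\kappa=1$, we use $\log(1/r_*)\leq T$ and $\int_0^1dr/r_*=1+T$, and obtain $\ll\delta(1+T)^2(Y+T)$.

\smallskip
\emph{The roof.} If $\Gamma$ is cocompact, take $h=1$; by \eqref{Vbound}, the roof then contributes $O(\ell\delta^\kappa)$. Otherwise, let $\eta$ be a cusp for which $|c|^2+|d|^2=Y^{-1}$, and take
\[
h(z)=\beta\,|cz+d|^2.
\]
Since $|cz+d|^2\leq(1+|z|^2)Y^{-1}$ and $Y\gg1$, condition \eqref{hcond} holds for a suitable constant $\beta=\beta(\Gamma,B')>0$. Let $z\in B'$ and $r_*=\max\{h(z),\delta\}\leq1$. As $|c|\ll1$, we have
\begin{equation}\label{inside}
|cz+d|^2+|c|^2r_*^2\ll r_*.
\end{equation}
This says that $y_\eta(z,r_*)\gg1$, and so $y(z,r_*)\ll y_\eta(z,r_*)$ by \eqref{onecusp}. Put $w(z)=y_\eta(z,\delta)$. If $r_*=\delta$, then $y_\eta(z,r_*)=w(z)$. If $r_*=h(z)$, then $y_\eta(z,r_*)\leq\beta$, and $\delta/r_*\ll w(z)$ by \eqref{inside}. In either case, \eqref{Vbound} gives
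\[
|V(z,h(z))|\ll\ell\,\big(w(z)^\kappa+w(z)\big).
\]
By \eqref{poisson}, $w(z)\ll\delta Y(|z-\xi|^2+\delta^2)^{-1}$. The integral of $(|z-\xi|^2+\delta^2)^{-\alpha}$ over $B'$ is $O_\alpha(1)$ for $0<\alpha<1$, and $O(1+T)$ for $\alpha=1$. So, for any $\Gamma$, the roof contributes
\[
\ll\ell\,\big((\delta Y)^\kappa+(1+T)\,\delta Y\big).
\]

Adding the wall and the roof gives the bound \eqref{better}. Since $Y\gg1$, we have $(1+T)^2(Y+T)\ll(1+T^3)Y$, and Theorem \ref{main} follows.\qed

\subsection{The Constant}\label{dependence}
The dependence on $B'$ can be read off from the proof by scaling. In this subsection, implied constants depend only on $\Gamma$. Let $L$ be the length of $\partial B'$, and suppose that its constant-speed parametrization $\gamma:\RR/\ZZ\to\partial B'$ satisfies $|\gamma(t)-\gamma(t')|\geq c_0\dist(t,t')$ with $c_0>0$. Let $R$ be the diameter of $B'$, and let $z_0\in B'$. Note that $L\geq c_0$ and $L\geq2R$.

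\begin{prop}\label{constant}
In Theorem \ref{main} one may take
\[
C(\Gamma,B')\ll\frac{L^2(R^2+R^{-1})(1+|z_0|^2)}{c_0\,m(B')}.
\]
If $\Gamma$ is cocompact, $R^{-1}$ may be replaced by $1$.
\end{prop}

\begin{proof}
Suppose first that $z_0=0$ and $R=1$. Then the constant in \eqref{poisson} is absolute, that in \eqref{single} is $O(L/c_0)$, and those in \eqref{packing} are $O(L)$. So Proposition \ref{boundary} holds with constant $O(L^2/c_0)$. The other constants in Section \ref{mainproof} are independent of $B'$. Thus Theorem \ref{main} holds, without the term $e^{-T}T^4$, with constant $O(L^2/(c_0m(B')))$.

In general, write $B'=z_0+RB''$ and $pn_{z_0+Rz}a_{-T}=p'n_za_{-T'}$, where $p'=pn_{z_0}a_{\log R}$ and $T'=T+\log R$. The constant just found for $B''$ is $O(\Lambda)$, where $\Lambda=L^2R/(c_0m(B'))\gg1$. As $\log\YG$ is $1$-Lipschitz,
\[
e^{-T'}\YG(p')\ll Ae^{-T}Y,\qquad A=(1+|z_0|^2)\max\{1,R^{-2}\};
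\]
for cocompact $\Gamma$ we may take $A=\max\{1,R^{-1}\}$ instead. If $T'\geq0$, then $1+T'^3\ll\max\{1,R\}(1+T^3)$, and we obtain the constant $O(\Lambda A\max\{1,R\})$, as claimed. If $T'<0$, then $e^TR<1$, and \eqref{pointwise} bounds the average of our normalized $f$ by $O(\YG(pn_{z_0}a_{-T}))=O(Ae^{-T}Y)$, which also suffices.
\end{proof}

\begin{remark}
Proposition \ref{constant} gives the constant of \cite[Theorem $1'$]{E1} when $R\gg1$ or $\Gamma$ is cocompact. The term $R^{-1}$ does not appear there, but it cannot be omitted when $\Gamma$ has cusps. To see this, fix $p$ with $\YG(pa_{-T})=e^T$ for all large $T$. Let $B'=\{|z|\leq e^{-T}\}$ and $f=e^T\omega(\log\YG-T)$, where $\omega\in C_c^\infty(\RR)$ equals $1$ on $[-1,1]$. Then $\|f\|_{W^7}\ll1$, while $f(pn_za_{-T})=e^T$ on $B'$. The expression in braces in Theorem \ref{main} tends to zero as $T\to\infty$, so $e^{-T}C(\Gamma,B')\to\infty$. On the other hand, $L^2/(c_0m(B'))\asymp e^T$.
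\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} A. Adam and V. Baladi, \emph{Horocycle averages on closed manifolds and transfer operators}, arXiv:1809.04062.

\bibitem{Burger} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. \textbf{61} (1990), 779--803.

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{E1} S. Edwards, \emph{On the rate of equidistribution of expanding horospheres in finite-volume quotients of $\mathrm{SL}(2,\mathbb C)$}, arXiv:1512.02373. Statements and numbering refer to the version of December 2015.

\bibitem{E2} S. Edwards, \emph{On the rate of equidistribution of expanding translates of horospheres in $\Gamma\backslash G$}, Comment. Math. Helv. \textbf{96} (2021), 275--337.

\bibitem{E3} S. Edwards, \emph{Expanding translates of horospheres and the decay of matrix coefficients}, arXiv:2612.50748.

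\bibitem{EGM} J. Elstrodt, F. Grunewald and J. Mennicke, \emph{Groups acting on hyperbolic space}, Springer, 1998.

\bibitem{FF} L. Flaminio and G. Forni, \emph{Invariant distributions and time averages for horocycle flows}, Duke Math. J. \textbf{119} (2003), 465--526.

\bibitem{GL} P. Giulietti and C. Liverani, \emph{Parabolic dynamics and anisotropic Banach spaces}, J. Eur. Math. Soc. \textbf{21} (2019), 2793--2858.

\bibitem{HN} J. Harrison and A. Norton, \emph{The Gauss--Green theorem for fractal boundaries}, Duke Math. J. \textbf{67} (1992), 575--588.

\bibitem{KM} D. Y. Kleinbock and G. A. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171} (1996), 141--172.

\bibitem{Knapp} A. W. Knapp, \emph{Representation theory of semisimple groups: an overview based on examples}, Princeton University Press, 1986.

\bibitem{Shalom} Y. Shalom, \emph{Rigidity, unitary representations of semisimple groups, and fundamental groups of manifolds with rank one transformation group}, Ann. of Math. \textbf{152} (2000), 113--182.

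\bibitem{Sod} A. S\"odergren, \emph{On the uniform equidistribution of closed horospheres in hyperbolic manifolds}, Proc. Lond. Math. Soc. \textbf{105} (2012), 225--280.

\bibitem{Strom} A. Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. \textbf{7} (2013), 291--328.

\end{thebibliography}

\end{document}
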